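# Phase transitions of the dissipative quantum Ising model on a Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Different approximations disagree on whether correlations change the order of a dissipative phase transition. We decide this question rigorously for the nearest-neighbor spin-1/2 Ising model with a transverse field and local decay, on Bethe lattices of large but finite coordination number $z$. A convergent expansion of the influence functional lets us send the cluster size to infinity with all correlations retained. For decay along the field, we prove that the Ising symmetry breaks spontaneously and that the magnetization vanishes continuously, with exponent $1/2$. The tricritical point that variational theory predicts at every finite $z$ is absent. The result extends to a regime of weak dissipation in which the mean-field phase boundary is wrong at leading order. For decay along the coupling axis, we prove that the critical point survives and obtain its $1/z$ shift in closed form.

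## I. Introduction

A many-body system subject to driving and losses settles into a steady state that need not minimize any free energy. That state can change nonanalytically with the parameters, but the usual tools for determining the order of a transition are unavailable. Approximations that treat correlations differently can then give qualitatively different phase diagrams.

The transverse-field Ising model with local decay, motivated by Rydberg arrays, is the standard example. Let $V$ be its coupling, $g$ its field and $\gamma$ its decay rate. For decay along the coupling axis, mean-field (MF) theory gives a bistable region ending at a critical point [1]. On the square lattice, tensor networks find a first-order transition [2]. Its endpoint has been placed at $g_c/\gamma=2.28$ by a variational method [3], at $4.88$ by the cluster mean-field (CMF) study of Jin *et al.* [4], and at $2.94\pm0.14$ by semiclassical simulations [5].

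For decay along the field, the order of the transition has itself been disputed. Keldysh field theory suggests that it becomes first order for $\gamma>2g$ [6]. Variational theory predicts a tricritical point at every finite coordination number $z$, with a magnetization jump of order $z^{-1/2}$ [7]. Jin *et al.* instead saw the jump smooth out in clusters of up to $4\times4$ spins [4], and later numerical work also finds a continuous transition [8]. None of these calculations can exclude a small jump. The exact results known to us concern infinite-range interactions [9] or zero field [10]. Dynamical MF theory [11] and the $1/z$ expansion [12] address large connectivity, but do not control the steady state through a critical point at finite $z$.

Here we take the infinite-cluster limit of the CMF construction on Bethe lattices of large, fixed $z$. We prove that the symmetry-breaking transition exists and is continuous, and we locate the critical points of both models with controlled errors. The theorems do not cover the square lattice, where the conclusions of Ref. [4] remain numerical.

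The proof combines the quantum cavity method [13], used for open systems in Ref. [11], with a polymer expansion in time of the kind developed by De Roeck and Kupiainen [14]. The new step is a bound that is preserved from one generation of the tree to the next, even at criticality.

## II. Model

The cluster of radius $\ell$ consists of the sites within distance $\ell$ of a site $0$ of the $z$-regular tree. Its Hamiltonian and master equation are

$$
H=\frac V4\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j+\frac g2\sum_j\sigma^x_j+h\sum_{j\ \mathrm{leaf}}\sigma^z_j ,
\tag{1}
$$

$$
\partial_t\rho=-i[H,\rho]+\gamma\sum_j\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big).
\tag{2}
$$

The jump operator $L_j=|-\rangle\langle+|$ lowers $\sigma^z_j$ in *Model I* and $\sigma^x_j$ in *Model II*. The boundary field $h\in\mathbb R$ represents the exterior of the cluster. CMF theory fixes it self-consistently, whereas we allow any value.

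Every finite cluster has a unique steady state. Indeed, the support of a steady state is invariant under the commuting nilpotent operators $L_j$, so it contains their unique common null vector. The difference of two distinct steady states would have stationary positive and negative parts with orthogonal supports, which is impossible. In finite dimension, a unique steady state attracts all initial states [15].

Let $m_\ell(h)$ be the steady-state value of $\langle\sigma^z_0\rangle$. We study $\ell\to\infty$ at fixed $z$, so the long-time limit is taken first, as in Ref. [4]. Every local limit point of the cluster states is a steady state of the infinite lattice.

Below, $\Lambda\ge10$ is an arbitrary fixed number. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\Lambda$.

## III. Results

### A. Model I: Decay along the coupling axis

This model has no spin symmetry. Coexisting phases appear as a dependence on the boundary field that survives at $\ell=\infty$.

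**Theorem 1.** *Let $zV/\gamma$ and $g/\gamma$ range over $[\Lambda^{-1},\Lambda]$, and let $z\ge z_0(\Lambda)$.*

*(a) The limit $m(h)=\lim_\ell m_\ell(h)$ exists for every $h$. It solves an analytic equation of state with at most three solutions. The extreme solutions are $m_+=m(0)$ and $m_-=m(-(z-1)V/4)$.*

*(b) There is exactly one critical point, at which three solutions merge. In suitable analytic coordinates $(a_0,a_1)$ centered there, $m_+>m_-$ holds exactly when $4a_1^3+27a_0^2\le0$ and $a_1\ne0$. Along $a_0=0$, the difference $m_+-m_-$ vanishes as $\sqrt{-a_1}$.*

*(c) The critical point lies at*

$$
\frac{zV_c}{\gamma}=3\sqrt3\Big(1+\frac3z\Big)+O(z^{-2}),\qquad
\frac{g_c}{\gamma}=2+\frac9{2z}+O(z^{-2}).
\tag{3}
$$

The proof is in Apps. A and B. Coexistence over a region of finite width also occurs on trees in equilibrium, and it does not imply bistability on the square lattice.

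Equation (3) shows that correlations push the critical point to larger $V$ and $g$, the direction observed in Ref. [4]. Setting $z=4$ gives $(V_c,g_c)/\gamma\approx(2.3,3.1)$, against $(1.3,2)$ in MF theory. This extrapolation is uncontrolled, but it is close to the estimate of Ref. [5].

### B. Model II: Decay along the field axis

Take $V<0$ and $g>0$. For $h=0$ the dynamics is invariant under $(\sigma^y,\sigma^z)\to-(\sigma^y,\sigma^z)$. We work in the region

$$
g\le\Lambda\gamma,\qquad zV^2\le\Lambda\gamma^2,\qquad z|V|g\le\Lambda\gamma^2 .
\tag{4}
$$

It contains the MF scaling $g\sim\gamma\sim z|V|$. It also contains the weaker dissipation $\gamma\sim\sqrt z\,|V|$ with $g\sim|V|$, where fluctuations of the local field are as large as the decay rate.

**Theorem 2.** *There are $z_0(\Lambda)$ and $\delta(\Lambda)>0$ such that, for each $z\ge z_0$, a real-analytic function $r$ on the region (4) has the following properties.*

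*(a) If $r\le1$, then $m_\ell(h)\to0$ uniformly in $h\in\mathbb R$.*

*(b) If $1<r\le1+\delta$, there is $m_*>0$ such that $m_\ell(h)$ converges to $0$ or $\pm m_*$ for every $h$. The limit is nonzero for all sufficiently small $h\ne0$, and $m_*$ is analytic in the parameters. When $z|V|\le\Lambda\gamma$, this holds for all $r>1$.*

*(c) For $1<r\le1+\delta$, we have $\sup_h|m_\ell(h)|\to m_*$ and*

$$
c\,(r-1)\le\Big(\frac{zVm_*}{\gamma}\Big)^2\le C\,(r-1).
\tag{5}
$$

*The gradient of $r$ does not vanish on the critical line $r=1$.*

*(d) Where $z|V|\le\Lambda\gamma$, the critical line is*

$$
\gamma^2+4g^2=2z|V|g-\tfrac34zV^2+O(\gamma^2/z^2).
\tag{6}
$$

*Where $zV^2\ge\gamma^2/\Lambda$, it is*

$$
\frac{g_c}{|V|}=\frac{1+O(z^{-1/2})}{4v\chi(v)},\qquad v=\frac{(z-1)V^2}{4\gamma^2}.
\tag{7}
$$

*The function $\chi>0$ is given by Eq. (C2), and $v\chi(v)\to1$ as $v\to\infty$.*

The proof is in Apps. A and C. By (a) and (c), no choice of $h$ can produce a jump at the transition as $\ell\to\infty$. This includes every self-consistent, $\ell$-dependent choice.

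The homogeneous variational calculation of Ref. [7] depends on the lattice only through $z$, so it applies unchanged to the Bethe lattice. At large $z$ it puts the tricritical point at $(g,\gamma)\approx(0.11,0.41)\,z|V|$, with a first-order line at smaller $g$. This point lies inside the region (4), so Theorem 2 disproves the prediction. The sign change of the cubic nonlinearity at $\gamma=2g$, found in Ref. [6], does not occur here either.

Equation (7) departs qualitatively from MF theory, which gives $g_c/|V|\simeq1/(8v)\to0$ as the dissipation weakens. Taking $z\to\infty$ and then $v\to\infty$, we find instead

$$
g_c\to|V|/4 .
\tag{8}
$$

For comparison, the $2\times2$ clusters of Ref. [4] give a robust onset of order at $g/|V|\approx0.2$ for $\gamma/|V|=0.2$. The MF value there is about $0.005$.

## IV. Conclusions

On Bethe lattices of sufficiently large finite degree, decay along the field produces a continuous ferromagnetic transition throughout the region (4). Decay along the coupling axis produces a single critical point in the range of Theorem 1, located by Eq. (3). Both statements retain classical and quantum correlations at all distances.

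We have not estimated $z_0$. The results concern the steady states selected by uniform static boundary fields, and they leave out the limit $\gamma\to0$ at fixed $z$. The main open problem is to include loops, which are expected to change the critical exponents in two dimensions.

## Appendix A: Recursion in the cluster size

In the appendices we set $\gamma=2$, $q=z-1$ and $J=V/4$. In both models $qJ^2$ is bounded, so $J\to0$ as $z\to\infty$.

### 1. A single spin with memory

Define the superoperators

$$
\mathsf A\rho=\tfrac12\{\sigma^z,\rho\},\qquad \mathsf C\rho=-i[\sigma^z,\rho].
$$

Both have norm at most $2$ for the trace norm, and $\operatorname{Tr}\mathsf C\rho=0$. A bond contributes $J(\mathsf A_i\mathsf C_j+\mathsf C_i\mathsf A_j)$ to the generator.

A *series* in two sources $\eta_A,\eta_C$ is an expression

$$
F[\eta]=\sum_n\sum_{\alpha\in\{A,C\}^n}\int_{t_1<\dots<t_n}F_n^\alpha(t)\prod_i\eta_{\alpha_i}(t_i)\,dt .
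$$

On a finite time interval, the series with finite norm $|F|_R=\sum_{n,\alpha}R^n\|F_n^\alpha\|_{L^1}$ form a commutative Banach algebra. To define $\langle F[\mathsf S]\rangle$, replace each source by the corresponding superoperator, propagate between the insertions, and take the trace. Then $|\langle F[\mathsf S]\rangle|\le|F|_2$.

For time-translation-invariant series without constant term, we use the norm

$$
\|F\|_R=\sum_{n,\alpha}R^n\int_{t_1<\dots<t_n=0}|F_n^\alpha(t)|\,e^{|t_1|/4}\,dt_1\cdots dt_{n-1}.
$$

Such a series is *causal* if its kernels vanish unless $\alpha_n=C$. An example is

$$
N[\eta]=\int_{s<t}e^{s-t}\eta_C(s)\eta_C(t)\,ds\,dt .
$$

Consider one decaying spin with Hamiltonian $b\sigma^z+g\sigma^x/2$, prepared in the state $\mathbb 1/2$ at time $-T$. Write $\eta\cdot\mathsf S=\int(\eta_A\mathsf A+\eta_C\mathsf C)\,dt$. With all times restricted to $[-T,T]$, let

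$$
Z_T[\eta]=\big\langle\exp\big(\eta\cdot\mathsf S+vN[\mathsf S]+U[\mathsf S]\big)\big\rangle .
\tag{A1}
$$

**Lemma 1.** *There are absolute constants $\tau\ge1$, $R>2$ and $\epsilon>0$ with the following property. Let $(b,g,v)\in\mathbb C^3$ lie within distance $\epsilon$ of $\mathbb R^2\times[0,\infty)$, and let $U$ be causal with $\|U\|_R<\epsilon$. As $T\to\infty$ along multiples of $\tau$, the kernels of $\log Z_T$ converge locally in $L^1$ to kernels invariant under a time shift by $\tau$. Their average $\mathcal W(b,g,v,U)$ over shifts is analytic in all arguments and obeys $\|\mathcal W\|_\epsilon\le1$. Its kernels vanish unless $\alpha_n=A$.*

*Proof.* A term whose last insertion is $\mathsf C$ has zero trace. Hence $Z_T[0]=1$, and the last source in every nonconstant term is $\eta_A$. The logarithm inherits this property.

*Reference dynamics.* Start from real $b,g$ and $v\ge0$. The factor $e^{vN[\mathsf S]}$ results from replacing $b$ by $b+\sqrt v\,\xi_t$ and averaging over the stationary Ornstein–Uhlenbeck process with covariance $e^{-|t-s|}$. Let $\Phi_{t,s}$ be the spin propagator for a given noise path.

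On matrix functions $\rho(\xi)$, with norm $(\mathbb E\|\rho(\xi)\|_1^2)^{1/2}$, the maps

$$
(\mathcal T_t\rho)(\xi)=\mathbb E[\Phi_{t,0}\rho(\xi_0)\mid\xi_t=\xi]
$$

form a contraction semigroup preserving $\operatorname{tr}\rho=\mathbb E\operatorname{Tr}\rho(\xi)$.

In both models, differences of Bloch vectors contract at rate at least $1$, whatever the field. Thus $\Phi_{t,0}\rho(\xi_0)$ differs from $\operatorname{Tr}\rho(\xi_0)\,\Phi_{t,t/2}(\mathbb 1/2)$ by $O(e^{-t/2})\|\rho(\xi_0)\|_1$. Given the noise after time $t/2$, the conditional mean of $\operatorname{Tr}\rho(\xi_0)$ differs from $\operatorname{tr}\rho$ by at most $e^{-t/2}\|\rho\|$ in $L^2$. Therefore

$$
\|\mathcal T_t-\Pi\|\le c_0e^{-t/2},\qquad \Pi\rho=\bar\rho\operatorname{tr}\rho ,
\tag{A2}
$$

where $\bar\rho=\lim_t\mathcal T_t(\mathbb 1/2)$ and $c_0$ is independent of $b,g,v$.

*Polymers.* Divide time into blocks of length $\tau$. For a finite set $S$ of blocks, let $d(S)$ be the length of the shortest time interval containing it.

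The perturbation of the reference dynamics consists of $\eta\cdot\mathsf S$, $U[\mathsf S]$ and the complex shifts of $b,g,v$. The shift of $g$ uses the additional insertion $-i[\sigma^x,\cdot]/2$. Write the perturbation as $\sum_SK_S$, where $K_S$ collects the terms whose insertions occupy exactly the blocks in $S$. In the norm $|K_S|$, give weight $2$ to each insertion and weight $\epsilon$ to each source.

Expand $\prod_S[1+(e^{K_S}-1)]$. In each block not covered by a chosen set, write $\mathcal T_\tau=\Pi+\Delta$, and count a block carrying $\Delta$ as a chosen singleton. Say that two sets *touch* if they contain equal or adjacent blocks. A *polymer* is the union of a connected family of chosen sets.

Distinct polymers are separated by the rank-one operator $\Pi$, so the expectation factorizes. Thus $Z_T=\sum\prod_Pw(P)$, summed over families of nontouching polymers. The weights $w(P)$ are series in $\eta$. Only those containing the first block depend on the initial state.

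Since the propagators are contractions, $|w(P)|_\epsilon$ is at most the sum of $\prod_Sp(S)$ over connected families with union $P$, where

$$
p(S)=e^{|K_S|}-1+\|\Delta\|\,\mathbf 1_{|S|=1}.
$$

We choose the constants so that, for every block $k$,

$$
\sum_{S\ni k}p(S)\,e^{2|S|+d(S)/4}\le\tfrac13 .
\tag{A3}
$$

First choose $\tau$ with $c_0e^{2-\tau/4}\le1/6$. By Eq. (A2), this controls $\Delta$. A term with $n$ insertions has $|S|\le n$ and $d(S)\le t_n-t_1+2\tau$. There are at most $n\le2^n$ choices for an insertion lying in block $k$. With $R=4e^2$, the remaining part of Eq. (A3) is therefore bounded by a $\tau$-dependent constant times $\epsilon$. Choose $\epsilon$ to make it at most $1/6$.

Put $a(S)=p(S)e^{|S|+d(S)/4}$. The sum of $\prod_{S\ne S_0}a(S)$ over connected families containing $S_0$ is at most $e^{|S_0|}$. This follows by induction on the depth of a spanning tree, because Eq. (A3) gives

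$$
\exp\Big(\sum_{S\text{ touching }S_0}a(S)e^{|S|}\Big)\le e^{|S_0|}.
$$

Hence $\bar w(P)=|w(P)|_\epsilon\,e^{d(P)/4}$ satisfies $\sum_{P\ni k}\bar w(P)e^{|P|}\le1/3$.

*Taking the logarithm.* We use the Kotecký–Preiss criterion in the following form [16]. If $\sum_{P'\text{ touching }P}\bar w(P')e^{|P'|}\le|P|$ for every $P$, then the coefficients in the expansion

$$
\log Z_T=\sum_n\sum_{P_1,\dots,P_n}\varphi_n(P_1,\dots,P_n)\prod_iw(P_i)
$$

obey

$$
\sum_{n\ge1}n\sum_{P_2,\dots,P_n}|\varphi_n|\prod_{i\ge2}\bar w(P_i)\le e^{|P_1|}.
$$

The hypothesis holds because at most $3|P|$ blocks touch $P$. The expansion converges absolutely, so it is valid in our commutative Banach algebra.

Only connected clusters of polymers contribute, and $d$ is subadditive on them. The clusters containing a given block therefore have total norm at most $1/3$, even with the weight $e^{d/4}$. Clusters away from the endpoints do not depend on $T$. This proves convergence, analyticity and the bound. $\square$

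### 2. The exact recursion

A branch of depth $0$ is a leaf. A branch of depth $\ell+1$ is a spin attached to $q$ branches of depth $\ell$. Let $W_\ell[\eta]=\log\langle e^{\eta\cdot\mathsf S}\rangle$ be the cumulant series of the root of an isolated branch in its steady state. Define $\widetilde W[\eta_A,\eta_C]=W[J\eta_C,J\eta_A]$.

Attach $q$ stationary branches to a new spin at time $-T$. Expanding in the new bonds and tracing out the branches gives the factor $\exp(q\widetilde W_\ell[\mathsf S])$. Set $v=qJ^2$ and write

$$
q\widetilde W_\ell=b_{\ell+1}\int\eta_C\,dt+vN+U_{\ell+1},
\tag{A4}
$$

where $U_{\ell+1}$ has no linear term. This has the form (A1).

As $T\to\infty$, the new branch relaxes to its steady state. Provided $\|U_{\ell+1}\|_R<\epsilon$, Lemma 1 gives

$$
W_{\ell+1}=\mathcal W(b_{\ell+1},g,v,U_{\ell+1}),\qquad W_0=\mathcal W(h,g,0,0).
$$

Let $\mu(b,g,v,U)$ be the linear coefficient of $\mathcal W$, which is the magnetization. The points $\mathbf u_\ell=(b_\ell,U_\ell)$ are then iterates of the map

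$$
(b,U)\mapsto(f,\mathcal U)=\big(qJ\mu,\;q\widetilde{\mathcal W}_{n\ge2}-vN\big).
\tag{A5}
$$

The central spin has $z$ branches, so

$$
m_\ell(h)=\mu(zb_\ell/q,\,g,\,zv/q,\,zU_\ell/q).
\tag{A6}
$$

We claim that, for $b$ in a fixed complex strip and $\|U\|_R<\epsilon$,

$$
|f|\le C,\qquad\|\mathcal U\|_R\le C|J| .
\tag{A7}
$$

The orders $n\ge3$ contribute at most $q(R|J|/\epsilon)^3\le C|J|$ to $\mathcal U$. In Model I, $q|J|$ is bounded, so the second order is $O(qJ^2)=O(J)$ and the claim follows.

In Model II, first put $g=0$. The span of $\mathbb 1$ and $\sigma^z$ is then invariant under the adjoint evolution and under $\mathsf A^\dagger$, and it is annihilated by $\mathsf C^\dagger$. Every term containing a $\mathsf C$ therefore vanishes. It follows that $\mu=0$ and $\widetilde{\mathcal W}_{n=2}=J^2N$, for all $b,v,U$. Analyticity in $g$ now gives

$$
|\mu|\le Cg,\qquad\|q\widetilde{\mathcal W}_{n=2}-vN\|_R\le CqJ^2g .
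$$

Since $q|J|g$ is bounded in the region (4), Eq. (A7) follows.

The same bounds apply to the first step $h\mapsto\mathbf u_1$. For large $z$, the recursion is thus valid for all $\ell$, and $U_\ell$ stays in the real ball $\mathcal B=\{\|U\|_R\le C|J|\}$.

The bounds also persist under complex changes $|\delta g|<cg$ and $|\delta J|<c|J|$. By Cauchy's estimates, they may be differentiated with respect to $b$, $U$, $\log g$ and $\log|J|$.

### 3. Reduction to one variable

At fixed $b$, the map $U\mapsto\mathcal U(b,U)$ is a contraction with constant $O(J)$. Its fixed point $U_*(b)$ is analytic. The fixed points of Eq. (A5) thus correspond exactly to solutions of

$$
b=\phi(b),\qquad \phi(b)=f(b,U_*(b)).
\tag{A8}
$$

For $U\in\mathcal B$ we have $f(b,U)=\phi(b)+O(J)$, and likewise for derivatives in $b$.

For a small fixed $\kappa>0$, write $(b,U)\preceq(b',U')$ if $\|U'-U\|_R\le\kappa(b'-b)$.

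**Lemma 2.** *Suppose $\partial_bf\ge2c_1>0$ on $I\times\mathcal B$, where $I$ is a compact interval and $c_1$ is independent of $z$. For small $\kappa$ and large $z$, the map preserves $\preceq$ on this set. Every orbit that stays in the set converges to a fixed point.*

*Proof.* Consider an ordered pair with differences $\Delta b,\Delta U$. The differences of the images obey

$$
\Delta b'\ge(2c_1-C\kappa)\Delta b\ge c_1\Delta b,\qquad
\|\Delta U'\|_R\le C|J|\Delta b\le\tfrac\kappa2\Delta b' .
\tag{A9}
$$

So the order is preserved. If two consecutive points of an orbit are comparable, then $b_\ell$ is monotone from there on, and its increments bound those of $U_\ell$. Otherwise, all increments satisfy $|\Delta b|<\|\Delta U\|_R/\kappa$. Then $\|\Delta U\|_R$ shrinks by a factor $O(J/\kappa)$ at each step. In both cases the increments are summable. $\square$

### 4. First correction to mean field

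Assume $c\le z|J|\le C$. Let $\mathcal L$, $\rho$ and $M(b)$ be the generator, steady state and magnetization of an isolated spin in the field $b$. Its second cumulants are

$$
G_A(t)=\operatorname{Tr}\sigma^ze^{\mathcal Lt}(\mathsf A-M)\rho,\qquad
G_C(t)=\operatorname{Tr}\sigma^ze^{\mathcal Lt}\mathsf C\rho ,
$$

and $\int_0^\infty G_C\,dt=M'(b)$. These cumulants determine $vN+U_*(b)$ up to $O(z^{-2})$. Expanding the analytic function $\mu$ to first order in $vN+U_*$ gives

$$
\begin{aligned}
\frac{\phi(b)}{qJ}&=M+qJ^2\int_0^\infty\operatorname{Tr}\sigma^z(-\mathcal L)^{-1}\mathsf Ce^{\mathcal Lt}\big[G_A(t)\mathsf C+G_C(t)\mathsf A\big]\rho\,dt+O(z^{-2})\\
&=M+qJ^2\big(\Theta+MM'^2\big)+O(z^{-2}).
\end{aligned}
$$

Here $\Theta(b)$ is the same integral with $\mathsf A$ replaced by $\mathsf A-M$.

Change variable to $\bar m=[1+JM'(b)]\,b/(qJ)$, and multiply Eq. (A8) by $(1-zJ^2M'^2)/(qJ)$. It becomes

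$$
\bar m=M(zJ\bar m)+zJ^2\Theta(zJ\bar m)+O(z^{-2}),
\tag{A10}
$$

with an analytic remainder.

To evaluate $\Theta$, write the isolated Bloch equations as $\dot{\mathbf r}=\mathsf M\mathbf r+\mathbf s$, with stationary solution $(x,y,w)$. The Bloch vectors of $\mathsf C\rho$ and $(\mathsf A-M)\rho$ are $2\mathbf e$ and $\mathbf a$, where

$$
\mathbf e=(-y,x,0),\qquad\mathbf a=(-wx,-wy,1-w^2).
$$

The time integral in $\Theta$ involves the matrix $\Gamma=2J\int_0^\infty e^{\mathsf Mt}(\mathbf e\mathbf a^T+\mathbf a\mathbf e^T)e^{\mathsf M^Tt}dt$. It is the unique solution of

$$
\mathsf M\Gamma+\Gamma\mathsf M^T=-2J(\mathbf e\mathbf a^T+\mathbf a\mathbf e^T).
\tag{A11}
$$

Then $M+zJ^2\Theta$ is the third component of the solution $\mathbf r$ of

$$
\mathsf M\mathbf r+\mathbf s+2zJ(-\Gamma_{yz},\Gamma_{xz},0)=0 .
\tag{A12}
$$

This is the pair correction of the formal $1/z$ expansion [12], now with a bound on the remainder.

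## Appendix B: Critical point of Model I

With $D=2b$ and $\Omega=1+D^2+g^2/2$, we have

$$
\mathsf M=\begin{pmatrix}-1&-D&0\\D&-1&-g\\0&g&-2\end{pmatrix},\qquad
\mathbf s=(0,0,-2),\qquad
(x,y,w)=\frac{(-Dg,\;g,\;-1-D^2)}{\Omega}.
$$

Thus $f=qJM(b)+O(1/z)$, where $M=w$ increases strictly for $b<0$.

All orbits lie in $I\times\mathcal B$ with $I=[-2qJ,\,qJM(0)/2]$, and $\partial_bf\ge c$ there. By Lemma 2 they converge, and so does $m_\ell(h)$.

For $h=0$, the value $b_1=qJM(0)$ exceeds every fixed point by a positive constant. For $h=-qJ$, the value $b_1=qJM(-qJ)$ lies below every fixed point by a positive constant. Since $\mathcal B$ has radius $O(J)$, these comparisons also hold for $\preceq$. The two orbits therefore reach the extreme fixed points. By Eq. (A6), the central magnetization at a fixed point is an analytic function of $b$ with derivative $M'(b)+O(1/z)>0$.

Set $\omega=-\bar m$, $k=(zV/\gamma)^2$ and $s=(g/\gamma)^2$. After multiplication by a nonzero factor, the equation of state is an analytic $O(1/z)$ perturbation of

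$$
F(\omega)=(1+k\omega^2)(1-\omega)-2s\omega=0 .
$$

Since $F'''=-6k$, the perturbed equation has at most three solutions. This proves (a).

The only triple zero of $F$ is at $(\omega,k,s)=(1/3,27,4)$. There,

$$
\frac{\partial(F,F')}{\partial(k,s)}=\begin{pmatrix}2/27&-2/3\\1/3&-2\end{pmatrix}
\tag{B1}
$$

is invertible. Compactness and the implicit function theorem give exactly one triple zero for large $z$. Near it, Weierstrass preparation reduces the equation to $u^3+a_1u+a_0=0$, where $u$ is a shift of $\omega$. By Eq. (B1), $(a_0,a_1)$ are local coordinates. This proves (b).

For (c), put $\lambda=Jg^3(1+D^2)/(2\Omega^3)$. The solution of Eq. (A11) has

$$
\Gamma_{xz}=2\lambda\Big(\frac{2D^2}\Omega-1\Big),\qquad
\Gamma_{yz}=-\frac{4\lambda D}\Omega,\qquad
\Gamma_{xy}=\frac\lambda g\Big(\frac{8D^2}\Omega-4+\frac{2\Omega}{1+D^2}\Big).
$$

To check this, solve the diagonal equations for

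$$
\Gamma_{xx}=-D\Gamma_{xy}+4D\lambda/g,\qquad \Gamma_{yy}=-\Gamma_{xx}-g\Gamma_{yz},\qquad \Gamma_{zz}=g\Gamma_{yz}/2,
$$

and substitute into the three off-diagonal ones.

Eliminating $x$ and $y$ from Eq. (A12), with $D^2=k\omega^2$, gives

$$
F(\omega)=zJg(\Gamma_{xz}-D\Gamma_{yz})+O(z^{-2})
=\frac{4ks^2(1+D^2)(4D^2-\Omega)}{z\,\Omega^4}+O(z^{-2}).
$$

At the MF critical point, $D^2=3$ and $\Omega=12$. The $1/z$ term vanishes there, and its $\omega$ derivative is $18/z$. The shift of $\omega$ drops out at this order because $F'=F''=0$. Hence

$$
\tfrac2{27}\delta k-\tfrac23\delta s=O(z^{-2}),\qquad
\tfrac13\delta k-2\delta s=\tfrac{18}z+O(z^{-2}).
$$

To first order, $\delta k=162/z$ and $\delta s=18/z$, which is Eq. (3). $\square$

## Appendix C: Order of the transition in Model II

In a longitudinal field $B$, the Bloch equations are

$$
\dot x=-2By-2(x+1),\qquad\dot y=2Bx-gw-y,\qquad\dot w=gy-w .
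\tag{C1}
$$

Write $f=GY$, with $G=q|J|g$ and $Y=-\mu/g$. By App. A 2, $Y$ is bounded and analytic, also at $g=0$.

Let $Y_0(b;g,v)$ be its value at $U=0$. By the last Bloch equation, $Y_0=-\mathbb Ey$ for the stationary spin in the field $B=b+\sqrt v\,\xi_t$. Since $gv=G|J|\to0$, the limiting cases that matter are $v=0$ and $g=0$.

### 1. Response of a spin in a fluctuating field

**Lemma 3.** *If $gv=0$, then $Y_0'(0)>0$ and $Y_0'''(0)<0$. Moreover, $|Y_0(b)|<Y_0'(0)|b|$ for real $b\ne0$.*

*Proof.* For $v=0$ we have $Y_0=2b/(1+g^2+2b^2)$, and the claims are immediate.

For $g=0$, the variables $\zeta_\pm=y\mp ix$ obey the homogeneous equations

$$
\dot\zeta_\pm=(\pm2iB-\tfrac32)\zeta_\pm+\tfrac12\zeta_\mp .
$$

Expand in the last term. The result is a sum over paths $\theta:[0,t]\to\{\pm1\}$. A path with $j$ flips and segment lengths $t_0,\dots,t_j$ has measure $d\nu=2^{-j}e^{-3t/2}dt_0\cdots dt_j$. Define

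$$
X=\int_0^t\theta(s)\,ds,\qquad Q=\int_0^t\!\!\int_0^t\theta(s)\theta(s')e^{-|s-s'|}\,ds\,ds',
$$

$$
\mathcal I[\psi]=\int_{X>0}\theta(0)\,\psi(X)\,e^{-2vQ}\,d\nu .
$$

Integrating the source $-2$ of Eq. (C1) over the past and averaging the Gaussian noise gives

$$
Y_0(b)=2\,\mathcal I[\sin2bX],\qquad\chi(v):=Y_0'(0)=4\,\mathcal I[X].
\tag{C2}
$$

The paths without flips contribute

$$
\mathcal I_0[\psi]=\int_0^\infty\psi(X)e^{-3X/2-2vQ_0(X)}dX,\qquad Q_0(X)=2(X-1+e^{-X}).
$$

We show that

$$
\mathcal I[\psi]\ge\tfrac12\mathcal I_0[\psi]
\tag{C3}
$$

whenever $\psi\ge0$ is continuous on $[0,\infty)$ and $\psi(X)/X^3$ is nonincreasing.

Paths with odd $j$ cancel under time reversal. The remaining negative contributions begin and end with $\theta=-1$. Let $n$ be the total time spent at $-1$, so that $t=X+2n$. The density of these paths in $(X,n)$ is

$$
e^{-3X/2-3n}\sum_{p\ge1}\frac{(X+n)^{p-1}n^p}{4^p(p-1)!\,p!}
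\le\tfrac12e^{-X}\big(e^{-2n}-e^{-5n/2}\big).
\tag{C4}
$$

Here we used $(X+n)^{p-1}/(p-1)!\le2^{p-1}e^{(X+n)/2}$.

The kernel $e^{-|s-s'|}$ is positive definite. It maps the measure $(\delta_0+\delta_t+ds)/2$, of mass $1+t/2$, to the constant $1$ on $[0,t]$. The Cauchy–Schwarz inequality gives

$$
Q\ge\frac{X^2}{1+n+X/2}.
\tag{C5}
$$

We also have $Q_0(X)\le X^2/(1+X/3)$. This is equivalent to $X^2-4X+6-2(3+X)e^{-X}\ge0$, whose left side is convex and has a double zero at $0$. Consequently,

$$
Q\ge Q_0(a_nX),\qquad a_n=\min\{2/3,\,(1+n)^{-1/2}\}.
$$

Now use $e^{-X}\le e^{-3a_nX/2}$, rescale $X$, and apply $\psi(X/a_n)\le a_n^{-3}\psi(X)$. Since $a_n^{-4}\le81/16+(1+n)^2$, the negative contribution is at most $\mathcal I_0[\psi]$ times

$$
\int_0^\infty\tfrac12\big(e^{-2n}-e^{-5n/2}\big)\Big[\tfrac{81}{16}+(1+n)^2\Big]dn=\tfrac{81}{320}+\tfrac{201}{1000}<\tfrac12 .
$$

This proves Eq. (C3).

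The lemma follows by taking $\psi=X$, $\psi=X^3$ and $\psi=2bX\pm\sin2bX$ with $b>0$. For the last two choices, the required monotonicity follows from $u+3\sin u\ge0$ and $3\sin u\le u(2+\cos u)$, valid for $u\ge0$. The second inequality holds because $u-3\sin u/(2+\cos u)$ has derivative $(1-\cos u)^2/(2+\cos u)^2$. $\square$

To find $\chi$ at large $v$, substitute $X=X'/\sqrt v$. The paths without flips give

$$
v\,\mathcal I_0[X]\to\int_0^\infty X'e^{-2X'^2}dX'=\tfrac14 .
$$

For even $j\ge2$ and either initial sign, the estimate used in Eq. (C4) bounds the density by $e^{-X-2n}/2$. Together with Eq. (C5), this permits dominated convergence. At fixed $X'$, $n>0$, $j$ and relative segment lengths, $Q$ tends to a positive limit. These paths therefore contribute nothing, and $v\chi(v)\to1$.

### 2. Infinite-cluster limit

*Fixed points.* Spin reversal sends $b\to-b$ and $U_n\to(-1)^nU_n$, so $\phi$ is odd. Define

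$$
r=\phi'(0)=G\,[\,Y_0'(0;g,v)+O(J)\,].
\tag{C6}
$$

Since $\min(g,v)=O(|J|^{1/2})$, the function $\phi/G$ is uniformly close, on a complex strip, to a member of the compact family covered by Lemma 3.

Let $b_{\max}$ bound $|f|$. There is then a small fixed $b_0$ such that, for large $z$, we can write $\phi(b)=r\,b\,p(b^2)$ with $p(0)=1$ and

$$
\begin{aligned}
&-C\le p'(b^2)\le-c,\quad r/2\le\phi'(b)\le r&&\text{for }|b|\le b_0,\\
&|p(b^2)|\le1-c&&\text{for }b_0\le|b|\le b_{\max}.
\end{aligned}
\tag{C7}
$$

Choose $\delta$ with $(1+\delta)(1-c)<1$. For $r\le1$, the only fixed point is $b=0$. For $1<r\le1+\delta$ there are exactly two more, $\pm b_*$. They solve $p(b_*^2)=1/r$, so $b_*^2$ is comparable to $r-1$.

Along $U=U_*(b)$, Eq. (A6) equals $-g$ times an odd analytic function of $b$. Its slope on $I=[-b_0,b_0]$ lies between two positive constants. Also, $G$ is comparable to $1$ when $r$ is near $1$. This gives Eq. (5). The solution $b_*$ is a simple zero of $\phi(b)-b$, so $m_*$ is analytic.

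*Convergence.* By Eq. (C7) and $f=\phi+O(J)$, every orbit enters a fixed interval strictly inside $I$ after a bounded number of steps, and stays there.

If $r\le1/2$, the map is a contraction on $I\times\mathcal B$ in the norm $|b|+C'\|U\|_R$, for a large constant $C'$. Convergence is then uniform in $h$.

If $r\ge1/2$, Lemma 2 gives convergence. Moreover, after the bounded entry time, every orbit lies between $(-b_0,0)$ and $(b_0,0)$ in the order $\preceq$. It remains between the orbits of these two points. For $r\le1$ both tend to the symmetric fixed point, which proves (a). For $r>1$ we obtain $\limsup_\ell\sup_h|m_\ell(h)|\le m_*$, because Eq. (A6) is monotone for $\preceq$ when $\kappa$ is small.

*Symmetry breaking.* Let $r>1$, and let $h>0$ be small. Compare the orbit with the orbit $(0,U_\ell^0)$ for $h=0$. At the first step,

$$
b_1=\frac{2Gh}{1+g^2+2h^2}\ge ch,\qquad\|U_1-U_1^0\|_R\le C|J|h .
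$$

Equation (A9) then gives $b_\ell\ge c_1^{\ell-1}b_1$ and $\|U_\ell-U_\ell^0\|_R\le\kappa b_\ell/2$. On the other hand, $\|U_\ell^0-U_*(0)\|_R\le(C|J|)^\ell$. For some $\ell$ we therefore have $\|U_\ell-U_*(0)\|_R<\kappa b_\ell$.

It follows that $\mathbf u_\ell\succeq\mathbf y=(\beta,U_*(\beta))$ for some $\beta\in(0,b_*)$. The image of $\mathbf y$ is $(\phi(\beta),U_*(\beta))\succeq\mathbf y$. Thus all later points dominate $\mathbf y$, and the limit is $b_*$. Negative $h$ follows by symmetry. This also proves $\sup_h|m_\ell(h)|\to m_*$.

*The rest of the ordered phase.* Suppose $z|V|\le\Lambda\gamma$ and $r\ge1+\delta$. Then $f$ is within $O(1/z)$, together with its derivatives, of

$$
\phi_0(b)=\frac{rb}{1+2b^2/(1+g^2)} .
$$

An orbit that stays in a small fixed neighborhood of $b=0$ converges to the symmetric fixed point, by Lemma 2. The preceding argument excludes this for small $h\ne0$.

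For $b>0$ we have $|d\log\phi_0/d\log b|<1$, so the iterates of $\phi_0$ approach its positive fixed point uniformly on compact sets. The slope there is $2/r-1$, whose modulus is bounded away from $1$. An orbit that leaves the neighborhood of $0$ thus reaches, in a bounded number of steps, a neighborhood of $b_*$ or $-b_*$ on which the full map contracts. This completes (b).

Finally, differentiating Eq. (C6) gives

$$
\frac{\partial\log r}{\partial\log g}=1+O(g)+O(J),\qquad
\frac{\partial\log r}{\partial\log|J|}=1+O(v)+O(J).
$$

Since $\min(g,v)$ is small, at least one derivative is nonzero. This completes (c).

### 3. Position of the critical line

If $v\ge c$, then $g=G|J|/v=O(J)$. Equation (C6) becomes

$$
r=\frac g{|J|}\,v\,[\chi(v)+O(J)],
$$

and setting $r=1$ gives Eq. (7).

If $z|J|\le C$, we use App. A 4, noting that $r=1$ forces $z|J|\ge c$. Put $\Omega=1+g^2$. To first order in $b$, the isolated spin has $x=-1$, $y=-2b/\Omega$ and $w=gy$. At order zero, Eq. (A11) gives

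$$
\Gamma_{yz}=-J/\Omega,\qquad\Gamma_{yy}=-\Gamma_{zz}=gJ/\Omega,\qquad\Gamma_{xx}=0 .
$$

At first order, it gives

$$
3\Gamma_{xy}+g\Gamma_{xz}=-Jgy,\qquad3\Gamma_{xz}-g\Gamma_{xy}=-3Jy ,
$$

so that $\Gamma_{xy}=0$ and $\Gamma_{xz}=-Jy$. Equation (A12) then yields

$$
M+zJ^2\Theta=-\frac{2gb}\Omega\Big(1-\frac{3zJ^2}\Omega\Big)+O(b^3).
$$

The condition $r=1$ says that the two sides of Eq. (A10) have equal slopes at $\bar m=0$. Hence

$$
1+g^2=2z|J|g-3zJ^2+O(z^{-2}).
$$

Restoring $\gamma$ gives Eq. (6) and completes the proof of Theorem 2. $\square$
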